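\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\FF}{\mathfrak F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\XX}{\mathfrak X}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Baer--Suzuki theorems for length parameters]{Baer--Suzuki theorems for length parameters and radicals of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be an element of a finite group $G$. By the Baer--Suzuki theorem, if any two conjugates of $g$ generate a nilpotent subgroup, then $g$ lies in the Fitting subgroup. We extend this theorem to all terms of the upper nonsoluble series and the generalized Fitting series. It is proved that if any six conjugates of $g$ generate a subgroup of nonsoluble length at most $k$, then the normal closure of $g$ has nonsoluble length at most $k$. The number six is best possible for every $k\geq 1$. There is also an absolute constant $c$ such that if any $c$ conjugates of $g$ generate a subgroup of generalized Fitting height at most $k$, then $g\in F^*_{k+1}(G)$. Here $k+1$ cannot be replaced by $k$, however many conjugates are used. Consequently, the position of $g$ in these series is bounded by Engel-type subgroups computed inside boundedly generated subgroups. Finally, we solve the problem of Gordeev, Grunewald, Kunyavskii, and Plotkin on Baer--Suzuki width for Fitting classes closed under quotients: the width is finite if and only if membership in the class is decided by subgroups with a bounded number of generators. This can fail even for a subgroup-closed Fitting formation.
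\end{abstract}

\maketitle

\section{Introduction}

Baer's description of the Fitting subgroup $F(G)$ of a finite group $G$ has two classical forms. The first says that $g\in F(G)$ exactly when one of the Engel-type subgroups
$$
E_{G,n}(g)=\langle [x,\underbrace{g,\dots ,g}_{n}]\mid x\in G\rangle
$$
is trivial. The second, the Baer--Suzuki theorem, says that $g\in F(G)$ exactly when any two conjugates of $g$ generate a nilpotent subgroup. Khukhro and Shumyatsky \cite{ks} extended the first form by showing that length parameters of $E_{G,n}(g)$ restrict the position of $g$ in the corresponding normal series of $G$. The exact bounds that they conjectured were proved by Guralnick and Tracey \cite{gt}. But $E_{G,n}(g)$ is often the whole group, so these results do not show whether the position of $g$ is visible in subgroups with few generators. In this paper we extend the second form and show that it is.

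Recall that the \emph{nonsoluble length} $\lambda(G)$ is the least number of nonsoluble factors in a normal series whose factors are soluble groups or direct products of nonabelian simple groups. Let $R_k(G)$ be the largest normal subgroup of nonsoluble length at most $k$. Whenever we speak of several conjugates of an element, repetitions are allowed.

\begin{theorem}\label{t1}
Let $g$ be an element of a finite group $G$. If any six conjugates of $g$ generate a subgroup of nonsoluble length at most $k$, then $g\in R_k(G)$. For every $k\geq 1$ the statement becomes false if six is replaced by five.
\end{theorem}

For $k=0$, that is, for the soluble radical, four conjugates suffice. This is the theorem of Flavell, Guest, and Guralnick \cite{fgg} and of Gordeev, Grunewald, Kunyavskii, and Plotkin \cite{ggkp}, and it is the basis of our induction. For general $k$, Detomi and Shumyatsky \cite{ds} proved that $\lambda(G)\leq k$ if all $2$-generator subgroups have nonsoluble length at most $k$. In Theorem~\ref{t1} the generators are confined to an arbitrary prescribed conjugacy class. For example, it follows that for any group word $w$ the nonsoluble length of the verbal subgroup $w(G)$ is at most that of a subgroup generated by six values of $w$.

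Our second parameter is the \emph{generalized Fitting height} $h^*(G)$. Put $F^*_0(G)=1$, and let $F^*_{k+1}(G)/F^*_k(G)$ be the generalized Fitting subgroup of $G/F^*_k(G)$. Then $h^*(G)$ is the least $k$ with $F_k^*(G)=G$. In soluble groups the Fitting height of the normal closure of an element is detected by boundedly many of its conjugates; see \cite{fl} and \cite[\S\,3]{fgg}. The literal analogue for $h^*$ turns out to be false, but it fails only by one step. We write $\gamma_\infty(H)$ for the nilpotent residual of $H$.

\begin{theorem}\label{t2}
There is an absolute constant $c$ with the following property. Let $g$ be an element of a finite group $G$, and suppose that $h^*(\gamma_\infty(H))\leq k$ for every subgroup $H$ generated by $c$ conjugates of $g$. Then the image of $g$ in $G/F_k^*(G)$ lies in the Fitting subgroup.

In particular, if any $c$ conjugates of $g$ generate a subgroup of generalized Fitting height at most $k$, then $g\in F^*_{k+1}(G)$. For no value of $c$ can $F^*_{k+1}(G)$ be replaced here by $F^*_k(G)$.
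\end{theorem}

Together with \cite{gt}, the proofs yield local forms of Conjectures~7.1 and~7.2 of \cite{ks}.

\begin{corollary}\label{c1}
Let $g$ be an element of a finite group $G$.

{\rm (a)} Suppose that for every subgroup $H$ generated by $g$ and five of its conjugates there is $n$ with $\lambda(E_{H,n}(g))\leq k$. Then $g\in R_k(G)$.

{\rm (b)} Suppose that for every subgroup $H$ generated by $g$ and $c-1$ of its conjugates there is $n$ with $h^*(E_{H,n}(g))\leq k$. Then $g\in F^*_{k+1}(G)$.
\end{corollary}

One may ask which radicals satisfy a theorem of Baer--Suzuki type at all. Let $\XX$ be a Fitting class, and $G_\XX$ the largest normal $\XX$-subgroup of $G$. The class has \emph{finite Baer--Suzuki width} if there is $b$ such that, in every finite group $G$, an element lies in $G_\XX$ exactly when any $b$ of its conjugates generate an $\XX$-group. Problem~1.16 in \cite{ggkp} asks which Fitting classes have finite width. Finiteness was proved for the class of $\pi$-groups by Yang, Revin, and Vdovin \cite{yrv}, and for all classes closed under subgroups, quotients, and extensions by Revin \cite{rev}. We answer the question for all Fitting classes closed under quotients. Call $\XX$ \emph{$d$-recognizable} if a finite group belongs to $\XX$ exactly when all its $d$-generator subgroups do.

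\begin{theorem}\label{t3}
{\rm (a)} A Fitting class of finite groups that is closed under quotients has finite Baer--Suzuki width if and only if it is $d$-recognizable for some $d$.

{\rm (b)} There is a Fitting class closed under subgroups and quotients whose Baer--Suzuki width is infinite.
\end{theorem}

The proofs of Theorems~\ref{t1} and~\ref{t2} lift a generating set of conjugates through one chief factor at a time. For abelian factors this idea is used in \cite[\S\,3]{fgg}. Lucchini and Menegazzo \cite{lm} lifted unrestricted generators through nonabelian factors, and Nikolov and Segal \cite{ns} lifted conjugates by means of fixed-point estimates, with constants that are not sharp. The main new step is Proposition~\ref{p-lift}, in which the free parameters of a lifting are the independent cycles of a graph. Six conjugates are exactly enough to guarantee two such cycles. All three theorems depend on the classification of finite simple groups. Some remaining questions are stated in \S\,\ref{s-fin}.

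\section{Preliminaries}

All groups are finite, except for one free group in \S\,\ref{s-lift}. The image of $g$ in a quotient is again denoted by $g$. The soluble residual of $G$ is $G^{(\infty)}$, and $G$ is \emph{quasinilpotent} if $G=F^*(G)$.

A \emph{Fitting class} $\FF$ is a class closed under normal subgroups and products of normal subgroups. Then $M_\FF=M\cap G_\FF$ for every subnormal subgroup $M$ of $G$. A \emph{Fitting formation} is also closed under quotients and subdirect products. Examples are the classes of $q$-groups, nilpotent groups, soluble groups, quasinilpotent groups, and direct products of nonabelian simple groups. The extensions of groups in one Fitting formation by groups in another form a Fitting formation (see \cite{dh}). In particular, this applies to the classes defined by $\lambda\leq k$ and by $h^*\leq k$.

Let $\FF$ be a Fitting class closed under quotients. We call a pair $(G,g)$ \emph{$\FF$-critical} if $g\notin G_\FF$, but $g\in H_\FF$ for every proper subgroup $H$ containing $g$. Whenever $g\notin G_\FF$, there is a subgroup $G_1\leq G$ such that $(G_1,g)$ is $\FF$-critical. Since $G_1\notin\FF$, our task is always to bound the number of conjugates of $g$ needed to generate the group in a critical pair.

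We call a normal subgroup $B$ of $G$ \emph{$g$-small} if no proper subgroup $H$ containing $g$ satisfies $HB=G$.

\begin{lemma}\label{l-crit}
Let $(G,g)$ be $\FF$-critical.

{\rm (a)} We have $G=\langle g^G\rangle$.

{\rm (b)} If a subgroup $H\notin\FF$ is generated by conjugates of $g$, then $H=G$.

{\rm (c)} If $B$ is normal in $G$ and $G/B\notin\FF$, then $B$ is $g$-small.
\end{lemma}

\begin{proof}
In (b), one of the generators lies outside $H_\FF$. After conjugation we may assume that it is $g$, so $H=G$. Part (a) is a special case. In (c), if $g\in H$ and $HB=G$, then $\langle g^H\rangle$ maps onto $G/B$, and (b) applies.
\end{proof}

\begin{lemma}\label{l-small}
Let $B$ be a $g$-small normal subgroup of $G$.

{\rm (a)} If $G/B$ is generated by $c\geq1$ conjugates of $g$, then so is $G$.

{\rm (b)} If $G/C$ is almost simple with socle $S$ and $G/C=S\langle g\rangle$, then $B\leq C$.
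\end{lemma}

\begin{proof}
For (a), lift the generators to conjugates of $g$, and conjugate so that one of them is $g$. In (b), if $B\not\leq C$, then the image of $B$ contains $S$. Hence the proper subgroup $C\langle g\rangle$ supplements $B$, a contradiction.
\end{proof}

For a chief factor $X=A/B$ of $G$, let $I_G(X)=AC_G(X)$ be the subgroup of elements inducing inner automorphisms on $X$. Recall that $F^*(G)$ is the intersection of all the $I_G(X)$ \cite[X.13]{hb}. It is convenient to let $q$ denote a prime or $1$, where a $1$-group is a trivial group and $O_1(G)=1$. Define $J_q(G)$ by $J_q(G)/O_q(G)=F^*(G/O_q(G))$.

\begin{lemma}\label{l-J}
The subgroup $J_q(G)$ is the intersection of the $I_G(X)$ over the chief factors $X$ that are not $q$-groups.
\end{lemma}

\begin{proof}
We may assume that $O_q(G)=1$. The intersection $J$ contains $F^*(G)$. It induces inner automorphisms on the product $E$ of the components of $G$, so $J=EC$ with $C=C_J(E)$. We have $F^*(C)=F(C)$. No chief factor of $G$ inside $F(C)$ is a $q$-group, so $F(C)$ is hypercentral in $C$. Therefore $\gamma_\infty(C)$ centralizes $F^*(C)$ and hence lies in it. Thus $C$ is nilpotent and $J=F^*(G)$.
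\end{proof}

We collect the facts about simple groups that will be needed.

\begin{lemma}\label{l-simple}
Let $S$ be a nonabelian simple group, identified with $\Inn S$.

{\rm (a)} The group $S$ is $2$-generated \cite{ag}, and every almost simple group is $3$-generated \cite{dl}. The group $\Out S$ is soluble, and $|\Out S|\leq |S|/30$ \cite{qu}.

{\rm (b)} For any $a,b\in\Aut S$, at least $53/90$ of the pairs in $aS\times bS$ generate a subgroup containing $S$ \cite{mqr}.

{\rm (c)} There is an absolute constant $a_0$ such that $C^j=S$ for every nontrivial conjugacy class $C$ and every $j\geq a_0\log|S|/\log|C|$ \cite{ls}.
\end{lemma}

In \cite{mqr}, part (b) is stated as a conditional probability for $2$-generator almost simple groups. Our form follows because $\langle a,b\rangle S$ is $2$-generated \cite{dl} and, by Gasch\"utz's lemma, all generating pairs of its quotient by $S$ have equally many generating lifts. The ratio in (c) is bounded in terms of the rank if $S$ is of Lie type. Hence it is bounded in terms of $t$ if $S$ has no section $\Alt_t$.

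The following is a special case of a theorem of Nikolov and Segal.

\begin{theorem}[{\cite[Theorem~1.1]{ns}}]\label{t-ns}
Let $G=\langle g^G\rangle$ be a $d$-generator group. Let $G_0$ be the intersection of the normal subgroups with almost simple quotient, with $G_0=G$ if there are none. If $G/G_0$ is generated by $r\geq1$ conjugates of $g$, then $G$ is generated by a number of conjugates of $g$ bounded in terms of $d$ and $r$.
\end{theorem}

We shall also use the standard fact that a subdirect product of nonabelian simple groups is a direct product of full diagonal subgroups with disjoint supports.

\section{Orbits in transitive actions and fixed points in modules}

We say that $(G,g)$ is \emph{$m$-tame} if $G=\langle g^G\rangle$ and every almost simple quotient of $G$ is generated by $m$ conjugates of $g$. This property passes to quotients. The \emph{index} $\ind g$ of a permutation $g$ of $n$ points is $n$ minus the number of its orbits.

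\begin{lemma}\label{l-ind}
Let $(G,g)$ be $m$-tame, where $m\geq3$. In every transitive action of $G$ of degree $n>1$ we have $\ind g\geq n/(m+1)$.
\end{lemma}

\begin{proof}
For a system of blocks of size $b$, at most $b$ orbits of $g$ on points lie over each orbit on blocks. So the ratio of the index to the degree does not increase on passing to blocks, and we may assume that $G$ is primitive and faithful. Then $g\neq1$. If $G$ is almost simple, then $m$ conjugates of $g$ generate a transitive group. Hence $m\ind g\geq n-1$, and $(m+1)\ind g\geq n$.

In the remaining cases we show that $g$ fixes at most half of the points, so that $\ind g\geq n/4$. Let $N$ be a minimal normal subgroup. If $C_G(N)\neq1$, then $N$ is regular, and the number of fixed points is either $0$ or $|C_N(g)|\leq |N|/2$.

Otherwise $N$ is a product of at least two nonabelian simple factors. Since $G=\langle g^G\rangle$, there is a factor $S$ with $S^g\neq S$. Suppose that $g$ fixes more than half of the points of some $S$-orbit, and let $\omega$ be one of them. The point $\omega s$ is fixed exactly when $s^{-1}s^g$ belongs to $D=N_\omega\cap(S\times S^g)$. So $D$ projects onto both factors. It contains neither, because $N$ is transitive and faithful. Hence $D=\{ss^\varphi\mid s\in S\}$ for an isomorphism $\varphi\colon S\to S^g$, and the automorphism $g\varphi^{-1}$ inverts more than half of the elements of $S$. But a group with such an automorphism is soluble \cite{lmh}.
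\end{proof}

For soluble groups the next lemma is in \cite[\S\,3]{fgg}; compare also the fixed-space estimates in \cite{ns}.

\begin{lemma}\label{l-mod}
Let $(G,g)$ be $m$-tame, where $m\geq3$, and let $V$ be a nontrivial irreducible $\mathbb F_pG$-module. Then $\dim[V,g]\geq\dim V/(m+1)$.
\end{lemma}

\begin{proof}
After extending scalars and passing to a summand, we may assume that $V$ is faithful and irreducible over an algebraically closed field, with $\dim V>1$. If $V=V_1\oplus\dots\oplus V_n$ is a system of imprimitivity, then $\dim[V,g]\geq\ind g\cdot\dim V_1$, and Lemma~\ref{l-ind} applies. So let $V$ be primitive. Then normal subgroups act homogeneously, and abelian normal subgroups are scalar. Note that a subgroup generated by $r$ conjugates of $g$ has a fixed space of codimension at most $r\dim[V,g]$.

Suppose that $F=F(G)$ is not scalar. Then $Z_2(F)$ is not central in $G$, so $u=[x,g]\neq1$ for some $x\in Z_2(F)$. Either $u$ is scalar, or $u$ is conjugate to $\zeta u$ for a scalar $\zeta\neq1$. In both cases $\dim C_V(u)\leq\frac12\dim V$. Since $u\in\langle g,g^x\rangle$, we obtain $\dim[V,g]\geq\frac14\dim V$.

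If $F$ is scalar, then $G$ has components, and by homogeneity none of them has nonzero fixed vectors. Suppose that $Q^g\neq Q$ for a component $Q=\langle x,y\rangle$. As a module for $Q\times Q^g$, the space $V$ is a direct sum of products $W\otimes W'$ of irreducible modules of dimensions at least $2$. The pairs $(x^{-1},x^g)$ and $(y^{-1},y^g)$ generate a subdirect product. By Schur's lemma its fixed space in $W\otimes W'$ has dimension at most $1$. Hence the fixed space of $\langle g,g^x,g^y\rangle$ has dimension at most $\frac14\dim V$, and again $\dim[V,g]\geq\frac14\dim V$.

Finally, suppose that $g$ normalizes all components. Then a component $Q$ is normal in $G$. By Clifford theory $V=W\otimes U$, where $W$ is irreducible for $Q$, and each $h\in G$ acts as $a(h)\otimes b(h)$. Here $a$ gives an irreducible projective representation of the almost simple group $G/C_G(Q)$, of dimension greater than $1$. So some $m$ conjugates of $a(g)$ have no common eigenvector, and every eigenspace of $a(g)$ has codimension at least $\dim W/m$. Putting $b(g)$ in triangular form, we see that $\dim[V,g]\geq\dim V/m$.
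\end{proof}

\section{Lifting generating sets of conjugates}\label{s-lift}

In this section we work in the following situation.

\begin{hyp}\label{h}
The pair $(L,g)$ is $m$-tame, where $m\geq 3$. The subgroup $N\neq L$ is minimal normal in $L$, and $C_L(N)\leq N$. The elements $g_1,\dots,g_c$ are conjugates of $g$ that generate $L$ modulo $N$.
\end{hyp}

\begin{lemma}\label{l-ab}
Assume Hypothesis~\ref{h}. If $N$ is abelian and $c\geq2m+2$, then $L$ is generated by $c$ conjugates of $g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-mod} there are $|[N,g]|^c\geq|N|^2$ different tuples $(g_1^{u_1},\dots,g_c^{u_c})$ with $u_i\in N$. Each generates either $L$ or a complement of $N$, and different tuples cannot generate the same complement. By \cite{ag} we have $|H^1(L/N,N)|<|N|$, since $N$ is faithful and irreducible. So there are fewer than $|N|^2$ complements.
\end{proof}

The next proposition is the main result of this section.

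\begin{proposition}\label{p-lift}
Assume Hypothesis~\ref{h}. Let $N=S_1\times\dots\times S_n$, where $n\geq2$ and the $S_\alpha$ are isomorphic to a nonabelian simple group $S$. If $c\geq6(m+1)/5$, then $L$ is generated by $c$ conjugates of $g$.
\end{proposition}

\begin{proof}
Note that $c\geq5$. By Lemma~\ref{l-ind}, in any transitive action of $L$ of degree $t>1$,
\begin{equation}\label{e-slack}
c\ind g-t\geq t/5.
\end{equation}
Let $\iota$ be the index of $g$ on the set $\{1,\dots,n\}$ of factors. Then $\chi=c\iota-n$ is a positive integer, and $n\leq5\chi$.

Choose $u_1,\dots,u_c\in N$ independently and uniformly at random. Put $h_i=g_i^{u_i}$ and $H=\langle h_1,\dots,h_c\rangle$. Since $HN=L$, we must show that $N\leq H$ with positive probability. Let $\Gamma$ be a free group of rank $c$, mapped to $L$ by sending its basis to the $h_i$. The induced map $\Gamma\to L/N$ does not depend on the $u_i$. Let $\Delta$ be its kernel, and $\Gamma_1$ the stabilizer of $S_1$ in $\Gamma$. We obtain a random homomorphism
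$$
\rho\colon\Gamma_1\to\Aut S_1
$$
whose composite with the map to $\Out S_1$ is fixed.

Form a graph on $\{1,\dots,n\}$ as follows. For each $i$ and each cycle $(\alpha_1,\dots,\alpha_l)$ of $g_i$, draw the $l-1$ edges $\alpha_j\to\alpha_{j+1}$ with $j<l$. This graph is connected and has $c\iota$ edges. Label each edge by the isomorphism $S_{\alpha_j}\to S_{\alpha_{j+1}}$ induced by $h_i$. Up to inner automorphisms the label is fixed. Each successive edge along a cycle involves a new coordinate of $u_i$, so the labels are independent, and each is uniformly distributed over its $|S|$ possible values.

Fix a spanning tree. The remaining $\chi+1$ edges define closed paths at the vertex $1$, and hence elements $\gamma_0,\dots,\gamma_\chi\in\Gamma_1$. Conditioning on the labels of the tree, we see that
\begin{equation}\label{e-indep}
\rho(\gamma_0),\dots,\rho(\gamma_\chi)\ \text{ are independent and uniform in fixed cosets of }\Inn S_1.
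\end{equation}

First let $n=2$. Then every $h_i$ interchanges the factors, and $L/N$ is soluble. By Lemma~\ref{l-simple}(b) we can choose $u_1,u_2,u_3$ so that $\langle h_2h_1^{-1},h_3h_1^{-1}\rangle$ induces on $S_1$ a group containing $\Inn S_1$. Then $D=\langle h_1,h_2,h_3\rangle\cap N$ projects onto both factors. If $D\neq N$, then $D$ is a diagonal, which is maximal and not normal in $N$. Since $[N,g_4]=N$, we can choose $h_4$ not normalizing $D$. Then $N\leq H$.

Now let $n\geq3$. The subgroup $\rho(\Delta)$ is the projection of $H\cap N$ to $S_1=\Inn S_1$, and it is normal in $\rho(\Gamma_1)$. So if $N\not\leq H$, one of the following events occurs:
\begin{itemize}
\item[(1)] $\rho(\Gamma_1)\not\geq\Inn S_1$;
\item[(2)] $\rho(\Gamma_1)\geq\Inn S_1$ and $\rho(\Delta)=1$;
\item[(3)] $H\cap N$ is a proper subdirect product of the $S_\alpha$.
\end{itemize}
By \eqref{e-indep} and Lemma~\ref{l-simple}(b), event (1) has probability at most $37/90$. For the others we use the inequality
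\begin{equation}\label{e-out}
|\Out S|\,|S|^{-e}\leq 60^{1-e}/30\qquad(e\geq1).
\end{equation}

Consider event (2). The subgroup $J=\rho^{-1}(\Inn S_1)$ does not depend on the $u_i$. The map $\rho$ induces an epimorphism $J/\Delta\to\Inn S_1$, and this epimorphism determines $\rho$, because $\Inn S_1$ has trivial centralizer in $\Aut S_1$. Suppose that $J/\Delta$ has $s$ normal subgroups with quotient $S$. Then it maps onto $S^s$. The kernel of $L/N\to\Sym_n$ is soluble, so $S^s$ is a section of $\Sym_n$. Thus $4^s$ divides $n!$, and $s<n/2$. There are therefore at most $\frac n2|\Aut S|$ possibilities for $\rho$. By \eqref{e-indep}, each occurs with probability at most $|S|^{-\chi-1}$. Hence event (2) has probability at most
$$
\frac n2\,|\Out S|\,|S|^{-\chi}\leq\frac{5\chi}{2}\cdot\frac{60^{1-\chi}}{30}\leq\frac1{12}.
$$

In event (3), $H\cap N$ is a product of diagonals over the blocks of an $L$-invariant partition. Refine this to an $L$-invariant partition $\mathcal B$ that is minimal subject to having blocks of size greater than $1$. Projecting to these blocks, we see that $H$ normalizes a subgroup
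$$
D=\prod_{B\in\mathcal B}D_B,
$$
where $D_B$ is a full diagonal of $\prod_{\alpha\in B}S_\alpha$. The $N$-conjugacy class of $D$ is then $L$-invariant.

Fix $\mathcal B$, with $t$ blocks of size $b$. Such a subgroup $D$ is given by isomorphisms $\varphi_{\alpha\beta}\colon S_\alpha\to S_\beta$ for $\alpha,\beta$ in a common block. Its $N$-class has $|S|^{n-t}$ members and is given by these isomorphisms modulo inner automorphisms. For an $L$-invariant class, the datum for one pair $\alpha\neq\beta$ determines the data for all its $L$-translates. These translates connect every block, by the minimality of $\mathcal B$. So there are at most $|\Out S|$ invariant classes. Let $f$ be the largest proportion of members of an invariant class that are normalized by $g$. A given member is normalized by all the $h_i$ with probability at most $f^c$. Hence the contribution of $\mathcal B$ to the probability of (3) is at most
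\begin{equation}\label{e-B}
|\Out S|\,|S|^{n-t}f^c.
\end{equation}

Suppose that $L$ is imprimitive on the factors, so that $t>1$ for every $\mathcal B$. Let $\bar\iota$ be the index of $g$ on $\mathcal B$. Within a class there are $|S|^{b-1}$ choices for each $D_B$. If $g$ normalizes $D$, then one $D_B$ determines the others along a cycle of $g$. Thus $f\leq|S|^{-(b-1)\bar\iota}$, and \eqref{e-B} is at most $|\Out S|\,|S|^{-e}$, where by \eqref{e-slack}
$$
e=(b-1)(c\bar\iota-t)\geq(b-1)t/5\geq n/10 .
$$
In two different minimal partitions, the blocks containing $1$ have no other common point. So there are at most $n-1$ such partitions. With $e_0=\lceil n/10\rceil$, inequality \eqref{e-out} shows that event (3) has probability at most
$$
(10e_0-1)\,60^{1-e_0}/30\leq3/10.
$$

Suppose that $L$ is primitive on the factors. Then there is just one partition $\mathcal B$, and $t=1$. Choose a point $\alpha$, fixed by $g$ if possible. If $g$ normalizes $D$ and induces the automorphism $\sigma$ on $D\cong S_\alpha$, then
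$$
\varphi_{\alpha,\beta}\,g=\sigma\varphi_{\alpha,\beta g}\quad\text{for all }\beta,
$$
where maps act on the right and $\varphi_{\alpha,\alpha}=1$. So $D$ is determined by $\sigma$ and by one $\varphi_{\alpha,\beta}$ for each of the $n-\iota-1$ cycles not containing $\alpha$. Taking $\beta=\alpha$, we see that within a class there are at most $|S|$ possibilities for $\sigma$, and only one if $\alpha g=\alpha$.

If $\alpha g=\alpha$, then $f\leq|S|^{-\iota}$, and the exponent of $|S|$ in \eqref{e-B} is at most $n-1-c\iota\leq-2$. Otherwise $g$ has no fixed points, so $\iota\geq n/2$ and $\iota\geq2$. Now $f\leq|S|^{1-\iota}$, and the exponent is at most
$$
2\iota-1-5(\iota-1)\leq-2.
$$
In both cases \eqref{e-B} is less than $3/10$.

Since $37/90+1/12+3/10<1$, the proposition is proved.
\end{proof}

\section{Nonsoluble length}

Let $\mathfrak L_k$ be the class of groups of nonsoluble length at most $k$. The first assertion of Theorem~\ref{t1} will follow from the next proposition.

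\begin{proposition}\label{p-lambda}
If $(G,g)$ is $\mathfrak L_k$-critical, then $(G,g)$ is $4$-tame and $G$ is generated by six conjugates of $g$.
\end{proposition}

\begin{proof}
We use induction on $k$. If $k=0$, then some four conjugates of $g$ generate a nonsoluble subgroup \cite{fgg,ggkp}. By Lemma~\ref{l-crit}(b) they generate $G$, and both assertions follow.

Let $k\geq1$. First we show that
\begin{equation}\label{e-cyc}
G=G^{(\infty)}\langle g\rangle.
\end{equation}
Otherwise $g\in R_k(G^{(\infty)}\langle g\rangle)$, and so $[G^{(\infty)},g]\leq R_k(G^{(\infty)})\leq R_k(G)$. Since $G=\langle g^G\rangle$, the perfect group $G^{(\infty)}$ is central modulo $R_k(G)$ and hence lies in $R_k(G)$. Then $\lambda(G)\leq k$, a contradiction.

As $X$ runs over the minimal normal subgroups of $G/R_0(G)$, the subgroups $I_G(X)$ intersect in the inverse image of the socle. Since $\lambda(G)>k$, for one of these $X$ the group $\bar G=G/I_G(X)$ is not in $\mathfrak L_{k-1}$. The group $L=G/C_G(X)$ has a unique minimal normal subgroup $N\cong X$, and $L/N=\bar G$. For $N\leq H\leq L$ we have $R_0(H)=1$ and $F^*(H)=N$, whence
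$$
R_k(H)/N=R_{k-1}(H/N).
$$
It follows that $L\notin\mathfrak L_k$. If $g\in H\neq L$, then $g\in R_k(H)$ by the criticality of $(G,g)$. So $(\bar G,g)$ is $\mathfrak L_{k-1}$-critical.

By induction $(\bar G,g)$ is $4$-tame, and $\bar G$ is generated by six conjugates of $g$. Since $\bar G$ is nonsoluble, $N$ is not simple. Therefore $(L,g)$ is $4$-tame, and Proposition~\ref{p-lift} with $m=4$ shows that $L$ is generated by six conjugates of $g$. The subgroup $C_G(X)$ is $g$-small by Lemma~\ref{l-crit}(c). By Lemma~\ref{l-small} and \eqref{e-cyc}, both properties pass from $L$ to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
If $g\notin R_k(G)$, choose $G_1\leq G$ such that $(G_1,g)$ is $\mathfrak L_k$-critical. Then $\lambda(G_1)>k$, and $G_1$ is generated by six conjugates of $g$, contrary to the hypothesis.

To see that five conjugates do not suffice, let $k\geq1$, and let $T$ be a group of least order with $\lambda(T)\geq k$. Then $\lambda(T)=k$, and all subgroups of $T$ are in $\mathfrak L_k$. Let $G=T\wr\Sym_5$ and $g=(1\,2)$. Induction on $\lambda(T)$ shows that such a wreath product has nonsoluble length $\lambda(T)+1$. Since $R_k(G)$ contains the base group, $g\notin R_k(G)$.

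A conjugate of $g$ is a transposition $(i\,j)$ multiplied by an element of the base group with entries $x,x^{-1}$ in positions $i,j$ and $1$ elsewhere. Let $H$ be generated by five such elements, which we regard as edges of a graph on five points. If the graph is disconnected, then the image of $H$ in $\Sym_5$ is soluble. The kernel is a subdirect product of subgroups of $T$, so $\lambda(H)\leq k$. If the graph is connected, then conjugation by a suitable element of the base group turns the four edges of a spanning tree into pure transpositions. Then $H\leq\langle x\rangle\wr\Sym_5$ for some $x\in T$, and $\lambda(H)=1\leq k$.
\end{proof}

\section{Generalized Fitting height}

Here a simple chief factor can occur in the induction, and we treat this case first.

\begin{lemma}\label{l-top}
There is an absolute constant $m\geq4$ with the following property. If $L=\langle g^L\rangle$ is almost simple with socle $S$, and $L\neq S\langle g\rangle$, then $L$ is generated by $m$ conjugates of $g$.
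\end{lemma}

\begin{proof}
The soluble $3$-generator group $L/S$ is generated by boundedly many conjugates of $g$, by Theorem~\ref{t-ns}. It suffices to find $s\in S$ such that the $S$-class of $[s,g]$ has at least $|S|^\varepsilon$ elements, for an absolute $\varepsilon>0$. Indeed, by Lemma~\ref{l-simple}(c) each of two generators of $S$ is then a product of boundedly many conjugates of $g^{\pm1}$.

A nilpotent group generated by a conjugacy class is cyclic, so $L/S$ is not nilpotent. By the description of $\Out S$ \cite[Theorem~2.5.12]{gls}, either $S$ is of Lie type of bounded rank, or $S$ is $PSL_n(q)$ or $PSU_n(q)$ with $n$ large. (In this proof $q$ is a prime power.) In the first case any $s$ with $[s,g]\neq1$ will do.

In the second case $g$ is not inner-diagonal. So, up to conjugation by a matrix, it acts on $SL_n(q)$ or $SU_n(q)$ as a map $\theta\neq1$ composed of a field automorphism and, in the linear case, possibly the inverse transpose. In the unitary case we use an orthonormal basis.

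The characteristic polynomials of semisimple elements of $SL_3(q)$ are all the polynomials $x^3-ax^2+bx-1$ with $a,b\in\mathbb F_q$. For $SU_3(q)$ they are those with $a\in\mathbb F_{q^2}$ and $b=a^q$. Hence the corresponding group contains a semisimple element $y$ such that $y$ and $y^\theta$ have different traces. Let $s$ be block diagonal with $j=\lfloor n/9\rfloor$ blocks $y$ and an identity block.

For every nonzero scalar $\mu$ in the algebraic closure, there is a scalar whose multiplicities as an eigenvalue of the semisimple matrices $s^g$ and $\mu s$ differ by at least $j$. For $\mu=1$ this follows from the choice of $y$, and for $\mu\neq1$ the eigenvalue $1$ will do. Thus $s^g-\mu s$ has rank at least $j$, and all eigenspaces of $[s,g]$ have dimension at most $n-j$. Its centralizer in the algebraic group $GL_n$ then has dimension at most $n(n-j)$. So the class of its image in $S$ has at least $q^{nj-O(n)}$ elements, which exceeds $|S|^{1/10}$ for large $n$.
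\end{proof}

We fix this $m$ and put $c=2m+2$. Let $\HH_0$ consist of the trivial group. For $k\geq1$, let $\HH_k$ be the class of groups $G$ for which $G/F^*_{k-1}(G)$ is nilpotent. For $q$ a prime or $1$, let $\HH_{k,q}$ be the class of groups with $G/O_q(G)\in\HH_k$. These are Fitting formations. For $k\geq1$,
\begin{equation}\label{e-H}
G\in\HH_{k,q}\quad\Longrightarrow\quad G/J_q(G)\in\HH_{k-1},
\end{equation}
and the converse holds if $k\geq2$ or $G$ is soluble.

\begin{proposition}\label{p-h}
If $(G,g)$ is $\HH_{k,q}$-critical, then $(G,g)$ is $m$-tame and $G$ is generated by $c$ conjugates of $g$.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $q$ at once. If $k=0$, then $G$ is generated by two conjugates of $g$, by the Baer--Suzuki theorem and Lemma~\ref{l-crit}(b). If $k=1$ and $G$ is nonsoluble, then in the same way $G$ is generated by four conjugates \cite{fgg,ggkp}. So we may assume that $k\geq1$ and that the converse of \eqref{e-H} holds for $G$. By Lemmas~\ref{l-small} and~\ref{l-top}, it is enough to prove both assertions for the quotient by some $g$-small subgroup.

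By Lemma~\ref{l-J} there is a chief factor $X=A/B$, not a $q$-group, such that $\bar G=G/I_G(X)$ is not in $\HH_{k-1}$. Let $p$ be the prime dividing $|X|$ if $X$ is abelian, and $p=1$ otherwise. Then $O_p(\bar G)=1$, so $\bar G\notin\HH_{k-1,p}$. Denoting images in $\bar G$ by bars, we claim that for a subgroup $H$ containing $g$,
\begin{equation}\label{e-claim}
\text{if }A\leq HB\text{ and }\langle g^{\bar H}\rangle\notin\HH_{k-1,p},\text{ then }H=G.
\end{equation}

Indeed, if $H\neq G$, then $K=\langle g^H\rangle\in\HH_{k,q}$. Hence $K/J\in\HH_{k-1}$ for $J=J_q(K)$. Now $J\leq J_q(H)$, and $X$ is $H$-isomorphic to $(H\cap A)/(H\cap B)$. By Lemma~\ref{l-J}, the group $J$ induces inner automorphisms on all $H$-chief factors of $X$. If $X$ is abelian, this makes $\bar J$ a $p$-group. If $X$ is nonabelian, then it is the direct product of these factors, and $\bar J=1$. In both cases $\bar K\in\HH_{k-1,p}$, which proves \eqref{e-claim}.

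By \eqref{e-claim} the pair $(\bar G,g)$ is $\HH_{k-1,p}$-critical. So both assertions hold for it by induction. There are three cases.

Suppose that $X\leq\Phi(G/B)$. If $g\in H$ and $\bar H=\bar G$, then $HA=G$ by \eqref{e-claim}. Hence $HB=G$, and then $H=G$ by \eqref{e-claim} again. Thus $I_G(X)$ is $g$-small, and we are done.

Suppose that $X$ is abelian and $X\not\leq\Phi(G/B)$. Let $L$ be the quotient of $G$ by the core of a maximal subgroup containing $B$ but not $A$. It has a self-centralizing minimal normal subgroup $N\cong X$ with $L/N=\bar G$. So $(L,g)$ is $m$-tame, and $L$ is generated by $c$ conjugates of $g$ by Lemma~\ref{l-ab}.

Suppose that $X$ is nonabelian. Let $L=G/C_G(X)$, with socle $N\cong X$ and $L/N=\bar G$. If $N$ is not simple, then $(L,g)$ is $m$-tame and Proposition~\ref{p-lift} applies. If $N$ is simple, then Lemma~\ref{l-top} applies, since here $k\geq2$ and so $L/N$ is not nilpotent. Either way, both assertions hold for $L$.

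In the last two cases $J_q(L)=N$, so $L\notin\HH_{k,q}$ by \eqref{e-H}. By Lemma~\ref{l-crit}(c) the kernel of $G\to L$ is $g$-small, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The hypothesis says that any $c$ conjugates of $g$ generate a group in $\HH_{k+1}$. By Proposition~\ref{p-h} with $q=1$, no subgroup of $G$ forms an $\HH_{k+1}$-critical pair with $g$. So $\langle g^G\rangle\in\HH_{k+1}$, which is the required conclusion.

For the last assertion, let $c$ be any positive integer. Choose a prime $r>\max\{c,5\}$ and a prime $p\equiv r+1\pmod{r^2}$. Let $\zeta\in\mathbb F_p^*$ have order $r$, and put
$$
g=\mathrm{diag}(\zeta,1,\dots,1),\qquad K=SL_r(p)\langle g\rangle,\qquad G=V\rtimes K,
$$
where $V=\mathbb F_p^r$. Since $r^2\nmid p-1$, all scalars in $K$ lie in $SL_r(p)$. Hence $F^*_1(G)=V$ and $F^*_2(G)=V\rtimes SL_r(p)$, so $g\notin F_2^*(G)$. We show that $h^*(H)\leq2$ for every subgroup $H$ generated by $c$ conjugates of $g$.

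Let $W$ be a nontrivial $H$-composition factor of $V$, and $H_W$ the group induced on it. Then $j=\dim W\leq\dim[V,H]\leq c<r$. The group $H_W$ is generated by homologies of order $r$, that is, by diagonalizable elements of order $r$ fixing a hyperplane pointwise. It is therefore absolutely irreducible. It is primitive, also over the algebraic closure, because an element of order $r>j$ cannot move a block.

A primitive subgroup of $GL_j(p)$ generated by homologies of prime order at least $7$ contains $SL_j(p)$. This follows from Dickson's list of subgroups for $j=2$, and from Wagner's theorem \cite{wa} for $j\geq3$. As $r\nmid j$, we obtain $H_W=SL_j(p)\times\langle\zeta I\rangle$, which is quasinilpotent. So $H$ is an extension of a $p$-group by a subdirect product of quasinilpotent groups, and $h^*(H)\leq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
By \cite[Theorems~1.1 and~1.2]{gt}, the inequality $\lambda(E_{H,n}(g))\leq k$ implies $g\in R_k(H)$, and $h^*(E_{H,n}(g))\leq k$ implies $\langle g^H\rangle\in\HH_{k+1}$. If the conclusion of (a) or (b) fails, take $H\leq G$ such that $(H,g)$ is critical for $\mathfrak L_k$ or $\HH_{k+1}$, respectively. By Propositions~\ref{p-lambda} and~\ref{p-h}, $H$ is generated by six or $c$ conjugates of $g$, one of which may be taken to be $g$. This is a contradiction.
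\end{proof}

\section{Baer--Suzuki width of Fitting classes}

In this section we prove Theorem~\ref{t3}.

\begin{lemma}\label{l-gen}
Let $G=\langle g^G\rangle$ be a $d$-generator group without sections $\Alt_t$. Then $G$ is generated by a number of conjugates of $g$ bounded in terms of $d$ and $t$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t-ns} we may assume that $G_0=1$. Then $G$ is a subdirect product of almost simple groups. So it has a normal subgroup $M$ with soluble quotient that is a direct product of nonabelian simple normal subgroups of $G$. By Theorem~\ref{t-ns} again, boundedly many conjugates of $g$ generate a subgroup $H$ with $HM=G$. Hence $G$ is generated by $H$ and $d$ elements of $M$.

The element $g$ centralizes no simple factor of $M$. So there is $s\in M$ such that all coordinates of $[s,g]$ are nontrivial. By Lemma~\ref{l-simple}(c), every element of $M$ is a product of $j$ conjugates of $[s,g]$, where $j$ depends only on $t$. Thus $2dj$ further conjugates of $g$ suffice.
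\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(a)]
Suppose that $\XX$ has finite width, witnessed by $b$. If $H\leq G\in\XX$, then any $b$ conjugates of any element of $H$ generate an $\XX$-group, so $H=H_\XX$. Thus $\XX$ is closed under subgroups. Also, if all $b$-generator subgroups of $G$ are in $\XX$, then $G=G_\XX$. So $\XX$ is $b$-recognizable.

Conversely, let $\XX$ be $d$-recognizable, and hence closed under subgroups. It suffices to show that for every $\XX$-critical pair $(G,g)$ the group $G$ is generated by boundedly many conjugates of $g$. We may assume that $\XX$ is not the class of all groups. Then there is $t\geq5$ such that no group in $\XX$ has a section $\Alt_t$.

The groups without such a section form a class closed under subgroups, quotients, and extensions. By Revin's theorem \cite{rev} this class has finite width, say $b_0$. If $G$ has a section $\Alt_t$, then so does a subgroup generated by $b_0$ conjugates of $g$, and this subgroup is $G$ by Lemma~\ref{l-crit}(b). So let $G$ have no such section. By Lemma~\ref{l-gen} it remains to bound the number of generators of $G$.

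Put $N=G_\XX$ and $T=G/N$. We claim that $T=\langle g,x,y\rangle$ for some $x,y$. This is clear if $T$ is abelian. Otherwise $g$ does not centralize $F^*(T)$. So it fails to centralize a subnormal subgroup $Q$ of $T$ that is cyclic or quasisimple, and hence $2$-generated. Let $M/N=\langle Q^{\langle g\rangle}\rangle$. Then $M$ is subnormal in $G$, and $M_\XX=N$. If $M\langle g\rangle\neq G$, then
$$
[M,g]\leq M\cap(M\langle g\rangle)_\XX=N,
$$
contrary to the choice of $Q$. So $T=\langle Q,g\rangle$, which proves the claim.

Since $G\notin\XX$, it has a $d$-generator subgroup $K\notin\XX$. Lift $x,y$ to $G$ and put $H=\langle K,g,x,y\rangle$. Then $H\notin\XX$. Since $H$ maps onto $T=\langle g^T\rangle$, we have $H=\langle g^H\rangle(H\cap N)$. The second factor is in $\XX$, so the first is not. Hence $H=G$, and $G$ has $d+3$ generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(b)]
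Let $S=PSL_3(4)$, so that $\Out S\cong\Sym_3\times C_2$. By an \emph{$S$-factor} of a group $G$ we mean a chief factor $X=\prod_{\omega\in\Omega}S_\omega$ with $S_\omega\cong S$. Call a perfect subgroup $P\leq G$ \emph{admissible} on $X$ if the following hold for every $\omega$ not fixed by $P$:
\begin{itemize}
\item[(1)] the image of the stabilizer $P_\omega$ in $\Out S_\omega$ is nonabelian;
\item[(2)] the image of $P$ in $\Out(\prod_{\alpha\in\omega P}S_\alpha)$ is an extension of an elementary abelian $q$-group of rank at most $q$ by $\Alt_5$, for some prime $q\geq7$.
\end{itemize}
Let $\XX$ consist of the groups whose nonabelian composition factors are sections of $S$ and whose perfect subgroups are admissible on all $S$-factors. Perfect subgroups of a quotient lift to perfect subgroups, so $\XX$ is closed under quotients.

\emph{Subgroups.} We prove slightly more. Suppose that the nonabelian composition factors of $G$ are sections of $S$, and that all perfect subgroups of $H\leq G$ are admissible on the $S$-factors of $G$. We claim that $H\in\XX$.

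An $S$-factor $X'$ of $H$ occurs, up to $H$-isomorphism, in $J=(H\cap A)B/B$ for some $S$-factor $A/B$ of $G$. Project $J$ to the product of those $S_\omega$ onto which it maps surjectively. The kernel has no section $S$, and the image is a product of diagonals. So the simple factors of $X'$ are among these diagonals. Let $D$ be one of them, with $\omega$ in its support, and let $P\leq H$ be a perfect subgroup that moves $D$. Then $P$ moves $\omega$, and $P_\omega$ normalizes $D$ and acts on it as on $S_\omega$. This gives (1) for $D$. The group in (2) for $D$ is a nontrivial quotient of the perfect group in (2) for $\omega$, so it has the same form.

\emph{Normal products.} Let $G=N_1N_2$ with normal subgroups $N_i\in\XX$, and let $X$ be an $S$-factor of $G$. Either $N_i$ centralizes $X$, or $X$ is $N_i$-isomorphic to a direct product of $S$-factors of $N_i$. So the perfect subgroups of $N_i$ are admissible on $X$. Put $P_i=N_i^{(\infty)}$, so that $P=P_1P_2=G^{(\infty)}$. Fix a nontrivial $P$-orbit $\Sigma\subseteq\Omega$, and let bars denote images in $\Out(\prod_{\omega\in\Sigma}S_\omega)$. It suffices to show that $\bar P=\bar P_i$ for some $i$. Indeed, every perfect subgroup of $G$ then has the same image as a perfect subgroup of $N_i$.

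By (2), $\bar P_i$ has an abelian normal subgroup $R_i$ of order prime to $30$ whose quotient is a direct power of $\Alt_5$. So, with $R=R_1R_2$, the group $\bar P/R$ is also such a power. Suppose that neither $\bar P_i$ equals $\bar P$. Since $\bar P$ is perfect, neither maps onto $\bar P/R$. So there are different simple factors $A_1,A_2$ of $\bar P/R$ with $A_i$ in the image of $\bar P_i$.

Let $T_i$ be the soluble residual of the inverse image of $A_i$ in $\bar P$. It is a nontrivial perfect normal subgroup of $\bar P$, so it fixes no point of $\Sigma$. It also lies in $\bar P_i$. By (1), the stabilizers of a point in $T_1$ and $T_2$ induce nonabelian subgroups of $\Sym_3\times C_2$, and the mutual commutator subgroup of these has order $3$. This is impossible, since $[T_1,T_2]\leq R$. Thus $\XX$ is a Fitting class.

\emph{Failure of recognizability.} Given $d$, choose a prime $q>60d$ and an elementary abelian group $U$ of order $q^q$. Let $A=\Alt_5$ act on the set $\Delta$ of ten cosets of a subgroup $\Sym_3$, and let $Y=U\wr_\Delta A$ act on $\Omega=U\times\Delta$. The image in $A$ of a point stabilizer $Y_\omega$ is $\Sym_3$. We let this image act on $S$ as the group generated by a diagonal automorphism of order $3$ and the field automorphism, which embeds in $\Out S$. Form the twisted wreath product $G=S^\Omega\rtimes Y$. Its only $S$-factor is $S^\Omega$. The group $Y^{(\infty)}$ is transitive and faithful on $\Omega$, and its Sylow $q$-subgroup has rank $9q$. Hence $G\notin\XX$.

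Let $H$ be a $d$-generator subgroup of $G$. Its image in $Y$ meets the base group in a subgroup of index at most $60$, which therefore has rank at most $60d<q$. Let $P\leq H$ be perfect with nontrivial image in $Y$. This image maps onto $A$, so (2) holds. By the Schur--Zassenhaus theorem it contains a conjugate of $A$. Every point stabilizer of $A$ on $\Omega$ induces $\Sym_3$ in $\Out S$, so (1) holds as well. By the claim about subgroups, $H\in\XX$.

Thus $\XX$ is not $d$-recognizable for any $d$, and its width is infinite by part~(a).
\end{proof}

\section{Final remarks and questions}\label{s-fin}

The constant in Theorem~\ref{t1} is exact, whereas that in Theorem~\ref{t2} has not been computed. The only inexplicit ingredient in its proof is Lemma~\ref{l-top}.

\begin{question}
Does Theorem~\ref{t2} hold with $c=6$?
\end{question}

Suppose that, for some $n$, any six commutators $[x_i,g_i,\dots,g_i]$, where $g_i$ is a conjugate of $g$ repeated $n$ times, generate a subgroup of nonsoluble length at most $k$. Then $E_{G,n}(g)\leq R_k(G)$ by Theorem~\ref{t1}, and so $g\in R_k(G)$ by Baer's theorem. Our method does not allow one to take all $g_i$ equal to $g$, since the resulting set of commutators need not be normal.

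\begin{question}
Is there an absolute constant $b$ such that $g\in R_k(G)$ whenever, for some $n$, any $b$ commutators $[x_i,g,\dots,g]$ with $g$ repeated $n$ times generate a subgroup of nonsoluble length at most $k$?
\end{question}

Finally, in the proof of Theorem~\ref{t3}(a) closure under quotients is needed only to exclude a section $\Alt_t$. So the criterion holds for every Fitting class whose members do not have arbitrarily large alternating sections. Fitting classes that have such sections and are not closed under quotients are not covered.

\begin{thebibliography}{99}

\bibitem{ag} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} \textbf{90} (1984), 446--460.

\bibitem{dl} F. Dalla Volta and A. Lucchini, Generation of almost simple groups, \emph{J. Algebra} \textbf{178} (1995), 194--223.

\bibitem{ds} E. Detomi and P. Shumyatsky, On the length of a finite group and of its 2-generator subgroups, \emph{Bull. Braz. Math. Soc.} \textbf{47} (2016), 845--852.

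\bibitem{dh} K. Doerk and T. Hawkes, \emph{Finite soluble groups}, de Gruyter, Berlin, 1992.

\bibitem{fl} P. Flavell, On the Fitting height of a soluble group that is generated by a conjugacy class, \emph{J. London Math. Soc. (2)} \textbf{66} (2002), 101--113.

\bibitem{fgg} P. Flavell, S. Guest, and R. Guralnick, Characterizations of the solvable radical, \emph{Proc. Amer. Math. Soc.} \textbf{138} (2010), 1161--1170.

\bibitem{ggkp} N. Gordeev, F. Grunewald, B. Kunyavskii, and E. Plotkin, A description of Baer--Suzuki type of the solvable radical of a finite group, \emph{J. Pure Appl. Algebra} \textbf{213} (2009), 250--258.

\bibitem{gls} D. Gorenstein, R. Lyons, and R. Solomon, \emph{The classification of the finite simple groups}, Number~3, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{gt} R. M. Guralnick and G. Tracey, On the generalized Fitting height and insoluble length of finite groups, \emph{Bull. London Math. Soc.} \textbf{52} (2020), 924--931.

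\bibitem{hb} B. Huppert and N. Blackburn, \emph{Finite groups}. III, Springer, Berlin, 1982.

\bibitem{ks} E. I. Khukhro and P. Shumyatsky, Engel-type subgroups and length parameters of finite groups, \emph{Israel J. Math.} \textbf{222} (2017), 599--629.

\bibitem{lmh} H. Liebeck and D. MacHale, Groups with automorphisms inverting most elements, \emph{Math. Z.} \textbf{124} (1972), 51--63.

\bibitem{ls} M. W. Liebeck and A. Shalev, Diameters of finite simple groups: sharp bounds and applications, \emph{Ann. of Math. (2)} \textbf{154} (2001), 383--406.

\bibitem{lm} A. Lucchini and F. Menegazzo, Generators for finite groups with a unique minimal normal subgroup, \emph{Rend. Sem. Mat. Univ. Padova} \textbf{98} (1997), 173--191.

\bibitem{mqr} N. E. Menezes, M. Quick, and C. M. Roney-Dougal, The probability of generating a finite simple group, \emph{Israel J. Math.} \textbf{198} (2013), 371--392.

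\bibitem{ns} N. Nikolov and D. Segal, Generators and commutators in finite groups; abstract quotients of compact groups, \emph{Invent. Math.} \textbf{190} (2012), 513--602.

\bibitem{qu} M. Quick, Probabilistic generation of wreath products of non-abelian finite simple groups, \emph{Comm. Algebra} \textbf{32} (2004), 4753--4768.

\bibitem{rev} D. O. Revin, The Baer--Suzuki width of a complete class of finite groups is finite, \emph{Algebra i Analiz} \textbf{37}, no.~1 (2025), 141--176 (Russian); see also \emph{The Kourovka Notebook}, Problem~21.112.

\bibitem{wa} A. Wagner, Collineation groups generated by homologies of order greater than 2, \emph{Geom. Dedicata} \textbf{7} (1978), 387--398.

\bibitem{yrv} N. Yang, D. O. Revin, and E. P. Vdovin, Baer--Suzuki theorem for the $\pi$-radical, \emph{Israel J. Math.} \textbf{245} (2021), 173--207.

\end{thebibliography}
\end{document}
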